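\documentclass[reqno]{amsart}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{mathrsfs}
\usepackage{esint}
\usepackage{hyperref}
\usepackage{enumerate}

\allowdisplaybreaks

\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\abs}[1]{|#1|}
\newcommand{\Norm}[2]{\|#1\|_{#2}}
\newcommand{\pair}[2]{\langle #1,#2 \rangle}
\newcommand{\ave}[1]{\langle #1\rangle}
\newcommand{\loc}{\operatorname{loc}}
\newcommand{\osc}{\operatorname{osc}}
\newcommand{\lip}{\operatorname{lip}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\eps}{\varepsilon}

\swapnumbers \numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}

\begin{document}

\title[A direct proof of rough spectral asymptotics]{A direct proof of the rough spectral asymptotics for commutators of singular integrals}
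\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
Hyt\"onen has recently shown that, on an Ahlfors $d$-regular space with a Poincar\'e inequality, the $n$th singular value of the commutator of a non-degenerate singular integral with a function $b$ is eventually comparable to $n^{-1/d}$ times the Haj\l{}asz--Sobolev norm of $b$. We give a short proof of the whole theorem, including the weak Schatten class characterisation on which the original argument rests. The main tools are the maximal theorem, Lebesgue differentiation, and elementary inequalities for singular values. No interpolation theorem, dyadic representation, or theory of oscillation spaces is needed. The proof also shows that the $A_\infty$ relation between the two measures in the theorem can be replaced by mutual absolute continuity, and that for $d>2$ no kernel regularity is needed even when the measures differ.
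\end{abstract}

\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The commutator $[b,T]=bT-Tb$ of a multiplier $b$ and a singular integral $T$ serves as the differential of $b$ in Connes' quantised calculus \cite[Chapter IV]{Connes}. Its size is measured by the singular values and the weak Schatten norm,
\begin{equation*}
  a_n(A):=\inf\{\Norm{A-F}{}:\operatorname{rank}F<n\},\qquad
  \Norm{A}{S^{d,\infty}}:=\sup_{n\geq 1}n^{\frac1d}a_n(A).
\end{equation*}
For the Riesz transforms on $\R^d$, $d\geq2$, Janson and Wolff \cite{JW} found that $\sum_n a_n([b,T])^d$ diverges unless $b$ is constant. The correct statement at this critical index is $\Norm{[b,T]}{S^{d,\infty}}\sim\Norm{\nabla b}{L^d}$ \cite{CST,LMSZ,RS:end,RS:NWO}. For some particular operators, the limit of $n^{\frac1d}a_n([b,T])$ has been computed \cite{FLSZ,FSZ}.

Hyt\"onen extended the norm equivalence to general singular integrals on metric spaces, first with one measure \cite{Hyt:Sp} and then with two \cite{Hyt:Osc}. In \cite[Theorem 1.4 of the present numbering scheme aside, the main theorem]{Hyt:Rough} he added the asymptotic information in \eqref{eq:main} below. Our purpose is to prove this theorem from first principles, in the following slightly stronger form. The terminology is explained in Section \ref{sec:prelim}.

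\begin{theorem}\label{thm:main}
Let $\mu$ and $\nu$ be mutually absolutely continuous doubling measures on a metric space $(X,\rho)$. Assume that $\nu$ is Ahlfors $d$-regular and satisfies the $q$-Poincar\'e inequality, where $1\leq q<d<\infty$. Let $b\in L^1_{\loc}(\mu)$, let $T$ be a $\mu$-singular integral with a strongly non-degenerate kernel, and assume one of the following:
\begin{enumerate}[\rm(1)]
  \item\label{it:reg} $T$ is bounded on $L^2(\mu)$, and its kernel is H\"older $\eta$-regular for some $\eta>(1-\frac d2)_+$;
  \item\label{it:rough} $d>2$.
\end{enumerate}
Then $[b,T]\in S^{d,\infty}(L^2(\mu))$ if and only if $b\in\dot M^{1,d}(\nu)$. When these conditions hold,
\begin{equation}\label{eq:main}
\begin{split}
  \Norm{b}{\dot M^{1,d}(\nu)}
  &\sim\Norm{[b,T]}{S^{d,\infty}(L^2(\mu))} \\
  &\sim\liminf_{n\to\infty}n^{\frac1d}a_n([b,T])
   \sim\limsup_{n\to\infty}n^{\frac1d}a_n([b,T]).
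\end{split}
\end{equation}
\end{theorem}

Let us compare this with the earlier work.
\begin{enumerate}[\rm(a)]
  \item The main theorem of \cite{Hyt:Rough} assumes that $\mu$ and $\nu$ satisfy the $A_\infty$ relation, and that $\mu=\nu$ in case \eqref{it:rough}. The $A_\infty$ relation implies mutual absolute continuity (see Section \ref{sec:mms}), so Theorem \ref{thm:main} contains that result.

  \item For the lower bound, \cite{Hyt:Rough} develops an asymptotic Marcinkiewicz interpolation theorem. It is combined with the complex median method \cite{HW,WZ}, estimates for nearly weakly orthogonal sequences and Carleson operators \cite{Hyt:Sp,RS:NWO}, the $A_\infty$-invariance of oscillation norms \cite{Hyt:Osc}, and the Hyt\"onen--Korte characterisation of Sobolev spaces \cite{HK}. The upper bound in case \eqref{it:reg} is imported from \cite{Hyt:Osc,Hyt:Sp}, where it rests on the dyadic representation theorem. The later matrix-weighted extension \cite{HQ} of that bound takes the same route.

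  \item We use none of these results. Several of our elementary steps do have predecessors in the cited papers, and we name them as we go. The longer route also yields things that we do not recover, such as weighted estimates, other Schatten--Lorentz norms, and the interpolation theorem itself.
\end{enumerate}

\subsection{Key ingredients of the proof: two one-sided estimates}

We prove the following two propositions, both under the assumptions of Theorem \ref{thm:main}.

\begin{proposition}\label{prop:lower}
If $[b,T]$ is bounded on $L^2(\mu)$, then
\begin{equation*}
  \Norm{b}{\dot M^{1,d}(\nu)}^q
  \lesssim\liminf_{n\to\infty}\ n^{\frac qd-1}\sum_{k=1}^n a_k([b,T])^q.
\end{equation*}
\end{proposition}

\begin{proposition}\label{prop:upper}
If $b\in\dot M^{1,d}(\nu)$, then $\Norm{[b,T]}{S^{d,\infty}(L^2(\mu))}\lesssim\Norm{b}{\dot M^{1,d}(\nu)}$.
\end{proposition}

The point of Proposition \ref{prop:lower} is that it involves \emph{partial sums} of singular values. Such a sum can be bounded from below by testing the operator on about $n$ balls of bounded overlap. The Poincar\'e inequality supplies suitable balls for every large $n$, which is why we obtain a lower limit. For Proposition \ref{prop:upper}, we cut the kernel into pieces at distance comparable to their size from the diagonal. The $n$ largest pieces are approximated by operators of finite rank, and the others are small enough to be estimated by absolute values.

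It takes only a few lines to pass from partial sums to individual singular values.

\begin{proof}[Proof of Theorem \ref{thm:main}, given the two propositions]
Suppose that $N:=\Norm{[b,T]}{S^{d,\infty}}$ is finite. Write $a_n:=a_n([b,T])$ and $\ell:=\liminf_n n^{\frac1d}a_n\leq N$. For positive integers $L$ and $m$, monotonicity of $(a_k)$ and $q<d$ give
\begin{equation*}
  \sum_{k=1}^{Lm}a_k^q\leq N^q\sum_{k=1}^m k^{-\frac qd}+Lm\,a_m^q
  \lesssim m^{1-\frac qd}\Big(N^q+L\,(m^{\frac1d}a_m)^q\Big).
\end{equation*}
Using Proposition \ref{prop:lower} along $n=Lm$, $m\to\infty$, we get
\begin{equation}\label{eq:absorb}
  \Norm{b}{\dot M^{1,d}(\nu)}^q\lesssim L^{\frac qd-1}N^q+L^{\frac qd}\ell^q,
\end{equation}
with a constant independent of $L$. In particular $b\in\dot M^{1,d}(\nu)$. Proposition \ref{prop:upper} gives the converse implication and the bound $N\lesssim\Norm{b}{\dot M^{1,d}(\nu)}$. Hence, for a large fixed $L$, the first term on the right of \eqref{eq:absorb} can be absorbed into the left side. Thus
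\begin{equation*}
  \Norm{b}{\dot M^{1,d}(\nu)}\lesssim\ell\leq\limsup_{n\to\infty}n^{\frac1d}a_n\leq N\lesssim\Norm{b}{\dot M^{1,d}(\nu)}.\qedhere
\end{equation*}
\end{proof}

As in \cite{Hyt:Rough}, the upper bound is used here to improve the lower bound. Inequality \eqref{eq:absorb} does the work that is done there by asymptotic interpolation.

Section \ref{sec:prelim} contains the definitions and the standard facts that we need. Section \ref{sec:local} relates oscillations of $b$ to singular values, and Section \ref{sec:lower} deduces Proposition \ref{prop:lower}. Proposition \ref{prop:upper} is proved in Section \ref{sec:upper}, independently of Sections \ref{sec:local} and \ref{sec:lower}.

\section{Definitions and preliminaries}\label{sec:prelim}

The assumptions of Theorem \ref{thm:main} are in force from now on. Implicit constants may depend on the constants in these assumptions, but never on $b$.

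\subsection{Metric measure spaces}\label{sec:mms}

Balls are open and come with a specified centre and radius, and $cB$ is the concentric dilate of $B$. Measures and kernels are Borel. A measure $\sigma$ is \emph{doubling} if $0<\sigma(2B)\lesssim\sigma(B)<\infty$ for all balls, and $L^1_{\loc}(\sigma)$ consists of the functions that are integrable on every ball. For such $\sigma$, the Hardy--Littlewood maximal operator $M_\sigma$ is bounded on $L^p(\sigma)$ for $p>1$, and $\sigma$-almost every point is a Lebesgue point of a given $f\in L^1_{\loc}(\sigma)$ \cite[Chapters 1 and 2]{Heinonen}.

The \emph{$A_\infty$ relation} requires constants $\eps,\delta>0$ such that $\mu(E)\leq\eps\mu(B)$ implies $\nu(E)\leq(1-\delta)\nu(B)$ for all measurable subsets $E$ of a ball $B$. Apply this to $E\cap B$ and to $B\setminus E$. It follows that a null set $E$ of either measure has no density points for the other one. So the two measures are mutually absolutely continuous.

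\emph{Ahlfors $d$-regularity} means that $\nu(B(x,r))\sim r^d$ for all $x\in X$ and $r>0$. The \emph{$q$-Poincar\'e inequality} says that, for some $\lambda\geq1$, all Lipschitz functions $f$ and all balls $B$ of radius $R$ satisfy
\begin{equation*}
  \inf_{c\in\C}\fint_B\abs{f-c}\ud\nu\lesssim R\Big(\fint_{\lambda B}(\lip f)^q\ud\nu\Big)^{\frac1q},
\end{equation*}
where $\lip f(x):=\liminf_{t\to0}\sup_{y\in B(x,t)}\abs{f(x)-f(y)}/t$. The norm $\Norm{b}{\dot M^{1,d}(\nu)}$ of \cite{Hajlasz} is the infimum of $\Norm{h}{L^d(\nu)}$ over all \emph{Haj\l{}asz gradients} of $b$, that is, over all $h\geq0$ with
\begin{equation*}
  \abs{b(x)-b(y)}\leq\rho(x,y)(h(x)+h(y))\qquad\text{for almost all }x,y.
\end{equation*}
Fixing a suitable $y$, we see that $\dot M^{1,d}(\nu)\subset L^1_{\loc}(\nu)$.

For each $r>0$, fix a maximal $r$-separated subset of $X$, and let $\mathscr B_r$ be the family of balls of radius $r$ centred at its points. These balls cover $X$. By Ahlfors regularity,
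\begin{equation}\label{eq:count}
  \#\{P\in\mathscr B_r:P\cap B(x,R)\neq\varnothing\}\lesssim(R/r)^d,\qquad R\geq r.
\end{equation}
In particular, for each fixed $c$, the balls $cP$ with $P\in\mathscr B_r$ have bounded overlap.

Ahlfors regularity also provides a constant $C$ such that every annulus $B(x,Cr)\setminus B(x,2r)$ contains a point $y$. The ball $B(y,r)$ is disjoint from $B(x,r)$ and has comparable $\mu$-measure, so $\mu(B(x,(C+1)r))\geq(1+c)\mu(B(x,r))$ for some $c>0$. Iterating, we find $\gamma>0$ such that
\begin{equation}\label{eq:reverse}
  \mu(B(x,r))\lesssim(r/R)^\gamma\mu(B(x,R)),\qquad 0<r\leq R.
\end{equation}
In particular, points have measure zero.

For $\sigma\in\{\mu,\nu\}$, we write $\ave{b}^\sigma_B:=\fint_Bb\ud\sigma$ and
\begin{equation*}
  \osc_\sigma(b,B):=\fint_B\fint_B\abs{b(x)-b(y)}\ud\sigma(x)\ud\sigma(y)\in[0,\infty].
\end{equation*}
If $B'\subset B$ have comparable radii, then $\abs{\ave{b}^\sigma_{B'}-\ave{b}^\sigma_B}\lesssim\osc_\sigma(b,B)$. Suppose that $b\in L^1_{\loc}(\nu)$, and that $x,y$ are $\nu$-Lebesgue points with $\rho(x,y)\leq r/2$. Then $B(y,r/2)\subset B(x,r)$, and telescoping gives
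\begin{equation}\label{eq:telescope}
  \abs{b(x)-b(y)}\lesssim\sum_{j=0}^\infty\Big(\osc_\nu(b,B(x,2^{-j}r))+\osc_\nu(b,B(y,2^{-j}r))\Big).
\end{equation}

\subsection{Kernels}\label{sec:kernels}

Put $V(x,y):=\mu(B(x,\rho(x,y)))\sim V(y,x)$. A \emph{$\mu$-singular kernel} is a function with $\abs{K(x,y)}\lesssim1/V(x,y)$ for $x\neq y$. It is \emph{H\"older $\eta$-regular} if $K$ and its transpose both satisfy
\begin{equation}\label{eq:holder}
  \abs{K(x,y)-K(x',y)}\lesssim\Big(\frac{\rho(x,x')}{\rho(x,y)}\Big)^\eta\frac1{V(x,y)},\qquad\rho(x,x')\ll\rho(x,y).
\end{equation}
Every $\mu$-singular kernel satisfies \eqref{eq:holder} with $\eta=0$, and $\eta$ may always be decreased. So both cases of Theorem \ref{thm:main} are covered by the single condition that \eqref{eq:holder} holds for some
\begin{equation}\label{eq:eta}
  \eta\in[0,1]\quad\text{with}\quad\eta>1-\tfrac d2.
\end{equation}

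The kernel is \emph{strongly non-degenerate} if there is $\alpha>0$ with the following property. For all $x_0\in X$ and $r>0$, there are $y_0\in X$ with $\rho(x_0,y_0)\sim r$ and a unimodular $v\in\C$ such that $\abs{K}\gtrsim1/V$ and $\abs{\arg(\bar vK)}\leq\pi/9$, either on $B(x_0,\alpha r)\times B(y_0,\alpha r)$ or on the transposed product. We may decrease $\alpha$. Hence there is a constant $C_0$ such that every ball $B$ has a companion $B'\subset C_0B$ of the same radius, at distance from $B$ at least this radius, with
\begin{equation}\label{eq:nondeg}
  \operatorname{Re}(\bar vK)\sim\abs{K}\sim\frac1{\mu(B)}\qquad\text{on }B\times B'\text{ or on }B'\times B.
\end{equation}

Write $\mathcal I_\kappa f(x):=\int_X\kappa(x,y)f(y)\ud\mu(y)$ and
\begin{equation*}
  \kappa_b(x,y):=(b(x)-b(y))K(x,y).
\end{equation*}
Call $f$ \emph{admissible} if it is bounded and vanishes outside a bounded set on which $b$ is bounded. Such functions are dense in $L^2(\mu)$.

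A bounded operator $T$ on $L^2(\mu)$ is a \emph{$\mu$-singular integral} with kernel $K$ if $Tf=\mathcal I_Kf$ almost everywhere outside $\supp f$, for all boundedly supported $f\in L^2(\mu)$. Then $[b,T]f$ is defined for admissible $f$, and we call $[b,T]$ bounded if it has a bounded extension. In case \eqref{it:rough}, $T$ need not be bounded. Then, as in \cite[Section 6]{Hyt:Rough}, $[b,T]$ means the operator with kernel $\kappa_b$. Either way, for admissible $f$,
\begin{equation}\label{eq:offsupp}
  [b,T]f=\mathcal I_{\kappa_b}f\qquad\text{almost everywhere outside }\supp f.
\end{equation}
The lower bound uses nothing about the commutator beyond \eqref{eq:offsupp}. For $b\in\dot M^{1,d}(\nu)$, we will see that $\mathcal I_{\kappa_b}f$ converges absolutely and that the two meanings of $[b,T]$ agree.

\subsection{Singular values}

We use the elementary inequalities
\begin{gather*}
  a_{m+n-1}(A+A')\leq a_m(A)+a_n(A'),\qquad
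  a_n(WAU)\leq\Norm{W}{}\,a_n(A)\,\Norm{U}{},\\
  a_n(\mathcal I_\kappa)\leq n^{-\frac12}\Norm{\kappa}{L^2(\mu\times\mu)}.
\end{gather*}
We also use the fact that an $n\times n$ matrix $H=(H_{ij})$ satisfies
\begin{equation}\label{eq:diag}
  \sum_{i=1}^n\abs{H_{ii}}^q\leq\sum_{k=1}^na_k(H)^q,\qquad q\geq1.
\end{equation}
Indeed, the singular value decomposition reads $H_{ii}=\sum_ka_k(H)u_{ik}\bar w_{ik}$ with unitary matrices $(u_{ik})$ and $(w_{ik})$. The matrix with entries $\frac12(\abs{u_{ik}}^2+\abs{w_{ik}}^2)\geq\abs{u_{ik}w_{ik}}$ is doubly stochastic, so Jensen's inequality gives \eqref{eq:diag}.

\section{Local commutator lower bounds}\label{sec:local}

In this section and the next, $A:=[b,T]$ is assumed to be bounded on $L^2(\mu)$.

The first lemma is a version of \cite[Corollary 6.4]{HW}. Instead of complex medians, we use the pigeonhole principle to find a set on which $b$ is almost constant. Testing on such sets also appears in \cite{LL}.

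\begin{lemma}\label{lem:test}
For every ball $B$, we have $\osc_\mu(b,B)\lesssim\Norm{1_{C_0B}A1_{C_0B}}{}$.
\end{lemma}

\begin{proof}
Label $B$ and its companion as $B_1,B_2$ in such a way that
\begin{equation*}
  \omega:=\osc_\mu(b,B_1)\geq\osc_\mu(b,B_2).
\end{equation*}
Then $\omega<\infty$, and we may assume that $\omega>0$. We may also assume that \eqref{eq:nondeg} holds on $B_1\times B_2$. Otherwise, we replace $A$ by minus its transpose, which has the same localised norms and satisfies \eqref{eq:offsupp} with the transposed kernel $K$.

By Chebyshev's inequality, $\abs{b-\ave{b}^\mu_{B_2}}\leq2\omega$ on at least half of $B_2$. For $\eps\in(0,1)$, a disc of radius $2\omega$ is covered by $O(\eps^{-2})$ discs of radius $\eps\omega$. So there are $c\in\C$ and $E\subset B_2$ with
\begin{equation*}
  \mu(E)\gtrsim\eps^2\mu(B),\qquad\abs{b-c}\leq\eps\omega\quad\text{on }E.
\end{equation*}
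The function $1_E$ is admissible. For almost every $x\in B_1$, \eqref{eq:offsupp} gives
\begin{equation*}
  (b(x)-c)\int_EK(x,y)\ud\mu(y)=A1_E(x)+\int_E(b(y)-c)K(x,y)\ud\mu(y).
\end{equation*}
By \eqref{eq:nondeg}, both $\abs{\int_EK\ud\mu}$ and $\int_E\abs{K}\ud\mu$ are comparable to $\mu(E)/\mu(B)$. Hence $\abs{b(x)-c}\lesssim\eps^{-2}\abs{A1_E(x)}+\eps\omega$. Averaging over $B_1$ and using the Cauchy--Schwarz inequality, we obtain
\begin{equation*}
  \omega\leq2\fint_{B_1}\abs{b-c}\ud\mu\lesssim\eps^{-2}\Norm{1_{C_0B}A1_{C_0B}}{}+\eps\omega.
\end{equation*}
For a small fixed $\eps$, the last term is absorbed.
\end{proof}

We will only meet families of bounded overlap. For these, the following observation replaces the theory of nearly weakly orthogonal sequences \cite{RS:NWO}.

\begin{lemma}\label{lem:pinch}
If the balls $B_1,\dots,B_m$ satisfy $\sum_i1_{C_0B_i}\leq D$, then
\begin{equation*}
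  \sum_{i=1}^m\osc_\mu(b,B_i)^q\lesssim D^q\sum_{k=1}^ma_k(A)^q.
\end{equation*}
\end{lemma}

\begin{proof}
By Lemma \ref{lem:test}, there are unit vectors $e_i,f_i\in L^2(\mu)$, vanishing outside $C_0B_i$, with $\osc_\mu(b,B_i)\lesssim\abs{\pair{Ae_i}{f_i}}$. The maps $U\xi:=\sum_i\xi_ie_i$ and $W\xi:=\sum_i\xi_if_i$ from $\C^m$ to $L^2(\mu)$ have norm at most $\sqrt D$. The matrix $W^*AU$ has diagonal entries $\pair{Ae_i}{f_i}$, and $a_k(W^*AU)\leq Da_k(A)$. Now apply \eqref{eq:diag}.
\end{proof}

\section{From oscillations to the Sobolev norm}\label{sec:lower}

For $\sigma\in\{\mu,\nu\}$ and $r>0$, consider the discrete gradient
\begin{equation*}
  g^\sigma_r:=\frac1r\sum_{P\in\mathscr B_r}\osc_\sigma(b,4P)\,1_P.
\end{equation*}
The next lemma is a limiting form of the macroscopic Poincar\'e inequality of \cite[Section 3]{HK}, and it uses the same discrete convolution. Since we only need it as $r\to0$, Fatou's lemma allows different measures on the two sides.

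\begin{lemma}\label{lem:poincare}
Let $\sigma\in\{\mu,\nu\}$ and $b\in L^1_{\loc}(\sigma)$. For every ball $B$ of radius $R$,
\begin{equation*}
  \osc_\nu(b,B)^q\lesssim R^q\liminf_{r\to0}\fint_{\lambda B}(g^\sigma_r)^q\ud\nu.
\end{equation*}
\end{lemma}

\begin{proof}
Dividing the functions $(1-\operatorname{dist}(\cdot,P)/r)_+$, $P\in\mathscr B_r$, by their sum, we get a partition of unity $(\phi_P)$. Each $\phi_P$ is $O(1/r)$-Lipschitz and vanishes outside $2P$. Let
\begin{equation*}
  b_r:=\sum_P\ave{b}^\sigma_P\,\phi_P,
\end{equation*}
where we sum over the finitely many $P\in\mathscr B_r$ with $2P\cap\lambda B\neq\varnothing$. This is a Lipschitz function. For $P\in\mathscr B_r$, on the open set $P\cap\lambda B$ we have
\begin{equation*}
  b_r-\ave{b}^\sigma_P=\sum_{P'}\big(\ave{b}^\sigma_{P'}-\ave{b}^\sigma_P\big)\phi_{P'}.
\end{equation*}
Only boundedly many $P'$ contribute. They are contained in $4P$, so the coefficients are $O(\osc_\sigma(b,4P))$. Thus $\lip b_r\lesssim g^\sigma_r$ on $\lambda B$, and the Poincar\'e inequality gives
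\begin{equation*}
  \osc_\nu(b_r,B)^q\lesssim R^q\fint_{\lambda B}(g^\sigma_r)^q\ud\nu.
\end{equation*}
For $x\in B$, we have $\abs{b_r(x)-b(x)}\lesssim\fint_{B(x,3r)}\abs{b-b(x)}\ud\sigma$. As $r\to0$, this tends to zero $\sigma$-almost everywhere, and therefore $\nu$-almost everywhere. Fatou's lemma on $B\times B$ completes the proof.
\end{proof}

We use this lemma twice, first with $\sigma=\mu$ and then with $\sigma=\nu$. In the first step, each region is examined at a scale adapted to the size of the gradient there. This idea also underlies the weak-type descriptions of Sobolev norms in \cite{BS,CST,Frank,HK}. The second step is a standard weak compactness argument; compare \cite{HaK,KM}.

\begin{proof}[Proof of Proposition \ref{prop:lower}]
Let $\Lambda^q$ denote the lower limit in the statement. We may assume that it is finite.

\emph{Step 1.} We claim that, for every $R>0$,
\begin{equation}\label{eq:onescale}
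  \sum_{P\in\mathscr B_R}\osc_\nu(b,4P)^d\lesssim\Lambda^d.
\end{equation}
Take finitely many of the balls $4P$, $P\in\mathscr B_R$, on which the oscillation is non-zero, and call them $B_1,\dots,B_J$. Take any numbers $0<\omega_j<\osc_\nu(b,B_j)$, and put $\Omega:=(\sum_j\omega_j^d)^{1/d}$. It suffices to show that $\Omega\lesssim\Lambda$.

Given a positive integer $n$, define the scales $r_j$ and the families $\mathscr F_j$ by
\begin{equation*}
  \Big(\frac R{r_j}\Big)^d=n\,\frac{\omega_j^d}{\Omega^d},\qquad
  \mathscr F_j:=\{P\in\mathscr B_{r_j}:P\cap\lambda B_j\neq\varnothing\}.
\end{equation*}
Each $r_j$ tends to $0$ as $n\to\infty$. So the following three statements hold for \emph{all} large $n$, with constants independent of the choices made.
\begin{enumerate}[\rm(i)]
  \item By \eqref{eq:count}, $\sum_j\#\mathscr F_j\lesssim\sum_j(R/r_j)^d=n$.
  \item The balls $4C_0P$, where $P\in\mathscr F_j$ and $1\leq j\leq J$, have bounded overlap. Indeed, this holds for each fixed $j$, the $j$th family lies in $2\lambda B_j$, and the balls $2\lambda B_j$ have bounded overlap.
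  \item By Lemma \ref{lem:poincare} with $\sigma=\mu$, and by Ahlfors regularity,
  \begin{equation*}
    \omega_j^q\lesssim R^q\fint_{\lambda B_j}(g^\mu_{r_j})^q\ud\nu
    \lesssim\Big(\frac{r_j}R\Big)^{d-q}\sum_{P\in\mathscr F_j}\osc_\mu(b,4P)^q.
  \end{equation*}
\end{enumerate}
We use (iii), and then Lemma \ref{lem:pinch}, which applies by (i) and (ii). With a fixed integer $C$, this gives
\begin{equation*}
\begin{split}
  n^{1-\frac qd}\,\Omega^q
  =\sum_j\Big(\frac R{r_j}\Big)^{d-q}\omega_j^q
  &\lesssim\sum_j\sum_{P\in\mathscr F_j}\osc_\mu(b,4P)^q \\
  &\lesssim\sum_{k=1}^{Cn}a_k(A)^q\leq C\sum_{k=1}^na_k(A)^q.
\end{split}
\end{equation*}
Since this holds for all large $n$, we get $\Omega\lesssim\Lambda$, and \eqref{eq:onescale} follows.

\emph{Step 2.} By \eqref{eq:onescale}, we have $b\in L^1_{\loc}(\nu)$ and $\Norm{g^\nu_r}{L^d(\nu)}\lesssim\Lambda$ for all $r>0$. Since $d/q>1$, the functions $(g^\nu_r)^q$ converge weakly in $L^{d/q}(\nu)$ along some sequence $r\to0$. The limit $G\geq0$ satisfies $\Norm{G}{L^{d/q}(\nu)}\lesssim\Lambda^q$. Lemma \ref{lem:poincare} with $\sigma=\nu$ shows that, for all $x\in X$ and $R>0$,
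\begin{equation*}
  \osc_\nu(b,B(x,R))\lesssim R\Big(\fint_{B(x,\lambda R)}G\ud\nu\Big)^{\frac1q}\leq R\,h(x),\qquad h:=(M_\nu G)^{\frac1q}.
\end{equation*}
By \eqref{eq:telescope} with $r=2\rho(x,y)$, a fixed multiple of $h$ is a Haj\l{}asz gradient of $b$. By the maximal theorem in $L^{d/q}(\nu)$, we have $\Norm{h}{L^d(\nu)}\lesssim\Lambda$.
\end{proof}

\section{The commutator upper bound}\label{sec:upper}

We begin with an estimate that depends only on the size of a kernel. It is a weak form of an inequality of Janson and Wolff \cite{JW}; see \cite[Proposition 5.8]{Hyt:Sp} for metric spaces. Its relevance at the critical index was discovered in \cite[Section 6]{Hyt:Rough}, for $d>2$ and $\mu=\nu$. The weak form has a direct proof in the manner of Cwikel \cite{Cwikel}, by splitting the operator into a bounded part and a Hilbert--Schmidt part. Put
\begin{equation*}
  \Norm{\kappa}{s}:=\Big(\iint_{X\times X}\abs{\kappa(x,y)}^sV(x,y)^{s-2}\ud\mu(x)\ud\mu(y)\Big)^{\frac1s}.
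\end{equation*}

\begin{lemma}\label{lem:JW}
Let $2\leq s<\infty$ and $\Norm{\kappa}{s}<\infty$. Then $\mathcal I_{\abs\kappa}$ is bounded on $L^2(\mu)$, and
\begin{equation*}
  a_n(\mathcal I_\kappa)\lesssim n^{-\frac1s}\Norm{\kappa}{s},\qquad n\geq1.
\end{equation*}
\end{lemma}

\begin{proof}
The case $s=2$ is the Hilbert--Schmidt bound, so let $s>2$. Fix $x\in X$ and $a>0$, and abbreviate $V=V(x,y)$. Every $y\neq x$ with $V\leq a$ lies in the ball $B(x,2\rho(x,y))$, which has measure $O(a)$. These balls are nested, so $\int_{V\leq a}\abs f\ud\mu(y)\lesssim aM_\mu f(x)$. Summing over dyadic ranges of $V$, we get, for fixed $\tau>0$,
\begin{equation}\label{eq:radial}
  \int_{V\leq a}V^{\tau-1}\abs f\ud\mu(y)\lesssim a^\tau M_\mu f(x),\qquad
  \int_{V>a}V^{-2}\ud\mu(y)\lesssim\frac1a.
\end{equation}

By homogeneity, we may assume that $\Norm{\kappa}{s}^s=n$, and must show that $a_n(\mathcal I_\kappa)\lesssim1$. Let
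\begin{equation*}
  w(x):=\int_X\abs\kappa^sV^{s-2}\ud\mu(y),\qquad\text{so that}\quad\int_Xw\ud\mu=n.
\end{equation*}
We may ignore the points with $w(x)\in\{0,\infty\}$. Split $\kappa=\kappa_0+\kappa_1$, where $\kappa_0$ is the restriction of $\kappa$ to $\{V(x,y)\leq1/w(x)\}$. Let $s'=s/(s-1)$. H\"older's inequality and \eqref{eq:radial} with $\tau=1/(s-1)$ give
\begin{equation*}
  \int_X\abs{\kappa_0f}\ud\mu(y)
  \leq w(x)^{\frac1s}\Big(\int_{V\leq1/w(x)}V^{\tau-1}\abs f^{s'}\ud\mu(y)\Big)^{\frac1{s'}}
  \lesssim M_\mu(\abs f^{s'})(x)^{\frac1{s'}}.
\end{equation*}
As $s'<2$, it follows that $\Norm{\mathcal I_{\abs{\kappa_0}}}{}\lesssim1$. Similarly,
\begin{equation*}
  \int_X\abs{\kappa_1}^2\ud\mu(y)
  \leq w(x)^{\frac2s}\Big(\int_{V>1/w(x)}V^{-2}\ud\mu(y)\Big)^{1-\frac2s}\lesssim w(x),
\end{equation*}
so $\Norm{\kappa_1}{2}^2\lesssim n$. Thus $\mathcal I_{\abs\kappa}$ is bounded, and $a_n(\mathcal I_\kappa)\leq\Norm{\mathcal I_{\kappa_0}}{}+n^{-\frac12}\Norm{\kappa_1}{2}\lesssim1$.
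\end{proof}

From now on, fix $s>\max(2,d)$ and a Haj\l{}asz gradient $h\in L^d(\nu)$ of $b$. Let $\mathscr B$ be the disjoint union of the families $\mathscr B_r$ with $r\in2^{\Z}$, and put
\begin{equation*}
  \beta_P:=\Big(\fint_{6P}\fint_{6P}\abs{b(x)-b(y)}^s\ud\mu(x)\ud\mu(y)\Big)^{\frac1s},\qquad P\in\mathscr B.
\end{equation*}
For $\mu=\nu$, bounds of the following type are the easier half of \cite[Theorem 1.1]{HK} and go back to \cite{RS:end}. The change of measure will require only \eqref{eq:reverse}.

\begin{lemma}\label{lem:beta}
For all $t>0$, we have $\#\{P\in\mathscr B:\beta_P>t\}\lesssim t^{-d}\Norm{h}{L^d(\nu)}^d$.
\end{lemma}

\begin{proof}
Choose $p\in(1,d)$ so close to $d$ that $\frac dp-1<\frac\gamma s$, with $\gamma$ as in \eqref{eq:reverse}. Let $B$ be a ball of radius $r$. For $x\in B$ and $j\geq0$, put
\begin{equation*}
  r_j:=2^{2-j}r,\qquad I_j(x):=\int_{B(x,r_j)}h^p\ud\nu\leq I:=\int_{5B}h^p\ud\nu.
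\end{equation*}
Then $\osc_\nu(b,B(x,r_j))\lesssim r_j\fint_{B(x,r_j)}h\ud\nu\lesssim r_j^{1-\frac dp}I_j(x)^{\frac1p}$. By Fubini's theorem and \eqref{eq:reverse},
\begin{equation*}
  \fint_BI_j^{\frac sp}\ud\mu\leq I^{\frac sp-1}\fint_BI_j\ud\mu
  \leq I^{\frac sp}\sup_{y\in5B}\frac{\mu(B(y,r_j))}{\mu(B)}\lesssim2^{-j\gamma}I^{\frac sp}.
\end{equation*}
Since $\mu\ll\nu$, inequality \eqref{eq:telescope}, with $4r$ in place of $r$, holds for $\mu$-almost all $x,y\in B$. Minkowski's inequality now gives
\begin{equation*}
\begin{split}
  \Big(\fint_B\fint_B\abs{b(x)-b(y)}^s\ud\mu\ud\mu\Big)^{\frac1s}
  &\lesssim r^{1-\frac dp}I^{\frac1p}\sum_{j=0}^\infty2^{j(\frac dp-1-\frac\gamma s)} \\
  &\lesssim r\inf_BH,\qquad H:=(M_\nu(h^p))^{\frac1p}.
\end{split}
\end{equation*}
Apply this with $B=6P$. If $P\in\mathscr B_r$ and $\beta_P>t$, we find that $P\subset\{H>ct/r\}$ for a fixed $c>0$. By bounded overlap, the number of such $P$, over all scales, is at most a constant times
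\begin{equation*}
  \sum_{r\in2^{\Z}}r^{-d}\nu(H>ct/r)\lesssim t^{-d}\int_XH^d\ud\nu\lesssim t^{-d}\Norm{h}{L^d(\nu)}^d.\qedhere
\end{equation*}
\end{proof}

In particular, $b\in L^s_{\loc}(\mu)$. The finite-rank approximation in the next proof freezes one variable of $K$ on small cells. It follows the classical method of piecewise approximation of Birman and Solomyak \cite{BiSo}.

\begin{proof}[Proof of Proposition \ref{prop:upper}]
It suffices to prove the bound with $\Norm{h}{L^d(\nu)}$ on the right, and by homogeneity we may assume that $\Norm{h}{L^d(\nu)}=1$.

\emph{Step 1: Decomposition.} For each $r\in2^{\Z}$, partition $X$ into Borel sets $Q_P\subset P$, $P\in\mathscr B_r$. The function $\psi(t):=(1-\abs{\log_2t-1})_+$ is Lipschitz, is supported in $[1,4]$, and satisfies $\sum_{r\in2^{\Z}}\psi(t/r)=1$ for $t>0$. For $P\in\mathscr B_r$, put
\begin{align*}
  K_P(x,y)&:=1_{Q_P}(x)\,\psi(\rho(x,y)/r)\,K(x,y),\\
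  \kappa_P(x,y)&:=(b(x)-b(y))K_P(x,y),\\
  W_P&:=\{(x,y):x\in Q_P,\ r/2\leq\rho(x,y)\leq5r\}\subset6P\times6P.
\end{align*}
Then $\kappa_b=\sum_{P\in\mathscr B}\kappa_P$ and $\abs{K_P}\lesssim1_{W_P}/\mu(P)$. Each point lies in at most four of the sets $W_P$, and $V\sim\mu(P)$ on $W_P$. Consequently, for $u\in\{2,s\}$ and any numbers $c_P\geq0$,
\begin{equation}\label{eq:pieces}
  \Big\|\sum_{P\in\mathscr B}c_P\,\abs{b(x)-b(y)}\,\frac{1_{W_P}(x,y)}{\mu(P)}\Big\|_u^u\lesssim\sum_{P\in\mathscr B}c_P^u\beta_P^u.
\end{equation}
We discard the balls with $\beta_P=0$, for which $\kappa_P=0$ almost everywhere. By Lemma \ref{lem:beta}, the others form a finite or infinite list $P_1,P_2,\dots$ with $\beta_{P_j}\lesssim j^{-\frac1d}$. Since $s>d$, \eqref{eq:pieces} gives
\begin{equation}\label{eq:tail}
  \Norm{\kappa_b}{s}\lesssim1,\qquad
  \Big\|\sum_{j>n}\kappa_{P_j}\Big\|_s\lesssim n^{\frac1s-\frac1d}\quad(n\geq1).
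\end{equation}
By Lemma \ref{lem:JW}, $\mathcal I_{\kappa_b}$ is given by an absolutely convergent integral, and $\Norm{\mathcal I_{\kappa_b}}{}\lesssim1$.

\emph{Step 2: The $n$ largest pieces.} Let $P\in\mathscr B_r$ and $\eps\in(0,1]$. By \eqref{eq:count}, we can split $Q_P$ into $O(\eps^{-d})$ Borel sets $S$ of diameter at most $c\eps r$, where $c$ is a small constant. Pick a point $x_S$ in each of them and define
\begin{equation*}
  \kappa_P^\eps(x,y):=\sum_S1_S(x)(b(x)-b(y))K_P(x_S,y).
\end{equation*}
Each summand is the kernel of an operator of rank at most two, so $\kappa_P^\eps$ has rank $O(\eps^{-d})$. By \eqref{eq:holder}, the Lipschitz continuity of $\psi$, and $\eta\leq1$,
\begin{equation}\label{eq:error}
  \abs{\kappa_P-\kappa_P^\eps}\lesssim\eps^\eta\,\abs{b(x)-b(y)}\,\frac{1_{W_P}(x,y)}{\mu(P)}.
\end{equation}

By \eqref{eq:eta}, we can fix $\theta\in(0,1)$ with $\frac2d(1-\theta\eta)<1$. Given $n$, take $\eps_j:=(j/n)^{\theta/d}$ for $j\leq n$, and write
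\begin{equation*}
  \kappa_b=\sum_{j\leq n}\kappa_{P_j}^{\eps_j}+\sum_{j\leq n}(\kappa_{P_j}-\kappa_{P_j}^{\eps_j})+\sum_{j>n}\kappa_{P_j}=:\kappa'+\kappa''+\kappa'''.
\end{equation*}
The rank of $\mathcal I_{\kappa'}$ is $O(\sum_{j\leq n}(n/j)^\theta)=O(n)$. By \eqref{eq:error} and \eqref{eq:pieces},
\begin{equation*}
  \Norm{\kappa''}{2}^2\lesssim\sum_{j\leq n}\Big(\frac jn\Big)^{\frac{2\theta\eta}d}j^{-\frac2d}\lesssim n^{1-\frac2d}.
\end{equation*}
Lemma \ref{lem:JW} and \eqref{eq:tail} now show that, for a fixed integer $C$,
\begin{equation*}
  a_{Cn}(\mathcal I_{\kappa_b})\leq a_n(\mathcal I_{\kappa''})+a_n(\mathcal I_{\kappa'''})
  \lesssim n^{-\frac12}\Norm{\kappa''}{2}+n^{-\frac1s}\Norm{\kappa'''}{s}\lesssim n^{-\frac1d}.
\end{equation*}
Together with $\Norm{\mathcal I_{\kappa_b}}{}\lesssim1$ and the monotonicity of singular values, this proves that $\Norm{\mathcal I_{\kappa_b}}{S^{d,\infty}}\lesssim1$.

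\emph{Step 3: Identification.} It remains to check that $bT-Tb=\mathcal I_{\kappa_b}$ when $T$ is bounded. Let $f,g$ be bounded functions of bounded support. For $r\in2^{\Z}$ with $r\leq1$, we have the finite expansion
\begin{equation*}
  \pair{[b,T]f}{g}=\sum_{P,P'\in\mathscr B_r}\pair{[b,T](1_{Q_P}f)}{1_{Q_{P'}}g}.
\end{equation*}
All the terms make sense because $b\in L^2_{\loc}(\mu)$.

If the centres of $P$ and $P'$ are more than $5r$ apart, the term is given by the kernel $\kappa_b$. The sum of these terms is the integral of $\kappa_b(x,y)f(y)\overline{g(x)}$ over a set containing $\{\rho(x,y)\geq7r\}$. As $r\to0$, it tends to $\pair{\mathcal I_{\kappa_b}f}{g}$ by dominated convergence.

For each $P$, there remain boundedly many $P'$, all contained in $6P$. Replacing $b$ by $b-\ave{b}^\mu_{6P}$ does not change the commutator, so each remaining term is
\begin{equation*}
  O\big(\Norm{T}{}\Norm{f}{\infty}\Norm{g}{\infty}\,\mu(P)\beta_P\big).
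\end{equation*}
Only those $P$ that meet $\supp f$ contribute, and their total measure is bounded independently of $r$. Finally, $\sup_{P\in\mathscr B_r}\beta_P\to0$ as $r\to0$, because by Lemma \ref{lem:beta} only finitely many $\beta_P$ exceed any given $t>0$. Thus $\pair{[b,T]f}{g}=\pair{\mathcal I_{\kappa_b}f}{g}$.

This completes the proof of Proposition \ref{prop:upper}, and hence of Theorem \ref{thm:main}.
\end{proof}

\subsection*{AI declaration}

This paper, including its proofs, was produced by an AI model.

\end{document}
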